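\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_\nu}
\newcommand{\ph}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of strong regularity for a non-local phase field tumor model with degenerate mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Frigeri, Lam and Signori on strong solutions to a non-local Cahn--Hilliard tumor model with degenerate mobility and singular potential. Their proof regularises the nonlinearities, discretises time, and passes to two limits. We work with a weak solution directly. Averaging its equation over a short time interval gives an exact identity for the averaged flux, and the basic regularity of the phase field follows from one application of Gronwall's lemma. A single inequality for difference quotients then gives the higher regularity of both unknowns. The conclusions hold for every weak solution, and no entropy condition is imposed on the initial datum.
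\vskip3mm
\noindent {\bf Key words:} Tumor growth, non-local Cahn--Hilliard equation, degenerate mobility, singular potentials, strong solutions, Steklov averages.
\vskip3mm
\noindent {\bf AMS Subject Classification:} 35B65, 35D35, 35K59, 35Q92.
\end{abstract}

\section{Introduction}

Phase field models describe a tumor by an order parameter $\ph$ with values in $[-1,1]$, the end points representing healthy and tumor tissue. In the model of Hawkins-Daarud et al.~\cite{HZO}, $\ph$ obeys a Cahn--Hilliard equation and is coupled to a nutrient concentration $\s$. Frigeri, Lam and Rocca \cite{FLR} studied a version in which cell adhesion is described by a non-local energy of Giacomin--Lebowitz type \cite{GL}. We consider this version without chemotaxis, in the form treated in \cite{FLS}:
\begin{align*}
\dt\ph &= \dv(m(\ph)\nabla\mu)+P(\ph)(\s-\mu), \qquad \mu = AF'(\ph)-BJ\star\ph,\\
\dt\s &= \dv(n(\ph)\nabla\s)-P(\ph)(\s-\mu).
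\end{align*}
The equations are posed in $Q:=\Omega\times(0,T)$, where $\Omega\subset\R^d$ is bounded and $d\in\{2,3\}$. Here $A$ and $B$ are positive constants, $m$ and $n$ are mobilities, $P$ is a proliferation function, and $(J\star\ph)(x):=\int_\Omega J(x-y)\ph(y)\,dy$. The mobility $m$ vanishes at $\pm1$, where the potential $F$ is singular. The standard example is
\begin{align}\label{example}
m(s)=1-s^2,\qquad F(s)=(1+s)\log(1+s)+(1-s)\log(1-s).
\end{align}
The degeneracy and the singularity cancel in the product $\lam:=mF''$. We therefore eliminate $\mu$ by setting $\Lam(s):=A\int_0^s\lam$ and
\begin{equation}\label{defs}
\begin{aligned}
G(\ph)&:=Bm(\ph)\,\nabla J\star\ph,\qquad q:=\nabla\Lam(\ph)-G(\ph),\\
S=S(\ph,\s)&:=P(\ph)(\s+BJ\star\ph)-A(PF')(\ph).
\end{aligned}
\end{equation}
With $\nu$ the outer normal to $\Gamma:=\partial\Omega$, the problem becomes
\begin{equation}\tag{P}\label{P}
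\begin{aligned}
&\dt\ph-\dv q=S,\qquad \dt\s-\dv(n(\ph)\nabla\s)=-S &&\text{in }Q,\\
&q\cdot\nu=0,\qquad n(\ph)\dn\s=0 &&\text{on }\Gamma\times(0,T),\\
&\ph(0)=\ph_0,\qquad \s(0)=\s_0 &&\text{in }\Omega.
\end{aligned}
\end{equation}

Weak solutions were constructed in \cite{FLR}. Strong solutions were obtained by Frigeri, Lam and Signori \cite[Thms.~3.1 and 3.2]{FLS}, who went on to use them for continuous dependence and for an inverse problem. Their proof adapts the method of \cite{FGGS}. It regularises $F$, $m$ and $P$, discretises time, solves each step by the theory of pseudomonotone operators, derives discrete estimates that include boundary terms in $H^{1/2}(\Gamma)$, and removes the two approximations in turn. A different approach, which gives more regularity from smoother data, relies on maximal regularity in weighted $L^p$ spaces. See \cite{FGG} for the single non-local equation and \cite{Fo} for the tumor model with constant mobilities and a regular potential.

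The purpose of this note is to prove both theorems of \cite{FLS} by elementary energy estimates (Theorems \ref{thm:strong} and \ref{thm:super} below). Formally, testing the first equation in \eqref{P} with $\dt\Lam(\ph)$ and writing $\nabla\Lam(\ph)=q+G(\ph)$ gives
\begin{align}\label{formal}
\int_\Omega\dt\ph\,\dt\Lam(\ph)+\frac12\frac{d}{dt}\int_\Omega|q|^2=\int_\Omega S\,\dt\Lam(\ph)-\int_\Omega q\cdot\dt G(\ph).
\end{align}
No approximate problem is needed to justify this. The equation is linear in $(\ph,q,S)$, so it can be averaged over $(t-h,t)$, and the averaged equation admits the difference quotient of $\Lam(\ph)$ as a test function. The result is an exact analogue of \eqref{formal} in which $\Lam$ and $G$ enter only through their increments, where monotonicity and Lipschitz bounds suffice. Extending the solution constantly to negative times takes care of the initial datum.

Several ingredients are borrowed. The test function $\dt\Lam(\ph)$ appears, in discrete form, in \cite{FGGS,FLS}. Steklov averages are classical \cite{LSU}, and testing a time-integrated equation with an increment of the solution is familiar from Alt and Luckhaus \cite{AL}. The passage from $\Lam(\ph)$ to $\ph$ in $H^2$ and the first estimate for the nutrient follow \cite{FLS}. The kernel estimate is the $L^2$ case of \cite[Lem.~2]{BRB}. We prove all of these steps here, as well as the existence of weak solutions, so that only textbook results are quoted.

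Section \ref{sec:setting} contains the assumptions and the weak theory. The regularity theorems are stated and proved in Section \ref{sec:strong}.

\section{Mathematical setting and previous results}\label{sec:setting}

Let $\Omega$ be a bounded Lipschitz domain, and put $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and $W:=H^2(\Omega)$. We use the same symbols for vector fields. The norm and inner product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$, the norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\langle\cdot,\cdot\rangle$ pairs $V^*$ with $V$. Constants $C$ depend only on $\Omega$, $T$, the structural data, and the norms of the initial data in the spaces to which they are assumed to belong.

We use the embedding $V\subset L^4(\Omega)$ and two Gagliardo--Nirenberg inequalities \cite{Ni}:
\begin{alignat}{2}
\|\nabla w\|_4^2&\le C\|w\|_\infty\|w\|_W &\qquad&\forall w\in W,\label{GN}\\
\|w\|_4^2&\le C\|w\|\,\|w\|_V &&\forall w\in V,\text{ if }d=2.\label{Lad}
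\end{alignat}
Let $V_N$ be the span of the first $N$ eigenfunctions of the Neumann Laplacian. The orthogonal projection $\Pi_N$ of $H$ onto $V_N$ is also orthogonal in $V$.

Our basic assumptions are the following.
\begin{enumerate}[label=(A\arabic*)]
\item $m\in C^0([-1,1])$ is positive in $(-1,1)$, vanishes at $\pm1$, and is monotone near each of these points. Moreover, $F\in C^2(-1,1)$, and $\lam=mF''$ extends continuously to $[-1,1]$ with $\lam\ge\alpha_0>0$.
\item $n\in C^0([-1,1])$ and $n\ge n_*>0$.
\item $J\in W^{1,1}_{\rm loc}(\R^d)$.
\item $P,PF'\in C^0([-1,1])$, $P\ge0$, and $P\le c_0m^2$ near $\pm1$ for some constant $c_0$.
\item $\ph_0,\s_0\in H$ and $|\ph_0|\le1$ a.e.~in $\Omega$.
\end{enumerate}
They are implied by (A1)--(A5) of \cite{FLS}. In particular, we have dropped the monotonicity of $F''$, the symmetry of $J$ and the entropy bound on $\ph_0$.

By Young's inequality, $\|J\star w\|_p+\|\nabla J\star w\|_p\le C\|w\|_p$ for $1\le p\le\infty$. Hence
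\begin{align}\label{bounds}
|G(\ph)|\le C,\qquad |S(\ph,\s)|\le C(1+|\s|)\qquad\text{whenever }|\ph|\le1 .
\end{align}
We also have
\begin{align}\label{vanish}
m(\pm1)=P(\pm1)=(PF')(\pm1)=0 .
\end{align}
Only the last equality needs an argument. For $s_0<s<1$ with $s_0$ close to $1$, the monotonicity of $m$ gives $0\le m(s)(F'(s)-F'(s_0))\le\int_{s_0}^s\lam$. So $mF'$ is bounded near $1$, and $|PF'|\le c_0m\,|mF'|\to0$. The point $-1$ is treated in the same way.

A \emph{weak solution} to \eqref{P} is a pair $[\ph,\s]$ of functions in $H^1(0,T;V^*)\cap L^2(0,T;V)\subset C^0([0,T];H)$ that takes the initial values $[\ph_0,\s_0]$ and satisfies $|\ph|\le1$ and
\begin{align}
\langle\dt\ph,z\rangle+(q,\nabla z)&=(S,z),\label{w1}\\
\langle\dt\s,z\rangle+(n(\ph)\nabla\s,\nabla z)&=-(S,z)\label{w2}
\end{align}
for all $z\in V$ and a.e.~$t\in(0,T)$. Taking $z=\s$ in \eqref{w2} and using \eqref{bounds} and Gronwall's lemma, we see that every weak solution satisfies
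\begin{align}\label{Sbound}
\|\s\|_{L^\infty(0,T;H)}+\|S\|_{L^\infty(0,T;H)}\le C.
\end{align}

The next result is due to \cite[Thm.~2.3]{FLR} under the additional assumptions mentioned above, and is taken as known in \cite{FLS}. For completeness, we prove it by a standard truncation argument.

\begin{thm}\label{thm:weak}
Under {\rm(A1)--(A5)}, problem \eqref{P} has a weak solution.
\end{thm}

\begin{proof}
Write $\widetilde w:=\max\{-1,\min\{w,1\}\}$. By Peano's theorem there are, locally in time, $V_N$-valued functions $\ph_N,\s_N$ with initial values $\Pi_N\ph_0,\Pi_N\s_0$ such that, for all $z\in V_N$,
\begin{align*}
(\dt\ph_N,z)+\big(A\lam(\widetilde\ph_N)\nabla\ph_N-G(\widetilde\ph_N),\nabla z\big)&=\big(S(\widetilde\ph_N,\s_N),z\big),\\
(\dt\s_N,z)+\big(n(\widetilde\ph_N)\nabla\s_N,\nabla z\big)&=-\big(S(\widetilde\ph_N,\s_N),z\big).
\end{align*}
Test with $\ph_N$ and $\s_N$. By \eqref{bounds} and Gronwall's lemma, both functions exist on $[0,T]$ and are bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. The equations then bound them in $H^1(0,T;V^*)$. By the Aubin--Lions lemma, a subsequence converges to a pair $[\ph,\s]$, weakly in $H^1(0,T;V^*)\cap L^2(0,T;V)$, strongly in $L^2(Q)$, and a.e. The diffusion coefficients converge boundedly a.e., and the terms $G$ and $S$ converge in $L^2(Q)$. So $[\ph,\s]$ solves the truncated equations for all $z\in V$, with initial values $[\ph_0,\s_0]$.

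By \eqref{vanish}, $G(\widetilde\ph)$ and $S(\widetilde\ph,\s)$ vanish where $|\ph|\ge1$. Testing the first equation with $\pm(\pm\ph-1)^+$ therefore gives $\frac{d}{dt}\|(\pm\ph-1)^+\|^2\le0$. Hence $|\ph|\le1$ and $\widetilde\ph=\ph$.
\end{proof}

\section{Strong solutions}\label{sec:strong}

For strong solutions we need more regular coefficients.
\begin{enumerate}[label=(C\arabic*)]
\item $m,n\in C^1([-1,1])$.
\item $\lam\in C^1([-1,1])$.
\item Either $J\in W^{2,1}_{\rm loc}(\R^d)$, or $J\in C^3(\R^d\setminus\{0\})$ and $|\nabla^3J(x)|\le C|x|^{-d-1}$ for $x\neq0$.
\item $P,PF'\in C^1([-1,1])$.
\end{enumerate}
These are implied by (C1)--(C4) of \cite{FLS}. The second alternative in (C3) contains all the kernels called admissible there.

Like \cite{FLS}, we use $H^2$-regularity for the Neumann problem. We make it an explicit assumption on $\Omega$.
\begin{enumerate}[label=(E)]
\item If $w\in V$, $f\in H$ and a vector field $g\in V$ satisfy $(\nabla w-g,\nabla z)=(f,z)$ for all $z\in V$, then $w\in W$ and $\|w\|_W\le C(\|w\|+\|f\|+\|g\|_V)$.
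\end{enumerate}
This is the classical estimate for $-\Delta w=f-\dv g$ with $\dn w=g\cdot\nu\in H^{1/2}(\Gamma)$. It holds whenever $\Gamma$ is of class $C^{1,1}$, see \cite[Sec.~2.4]{Gr}.

The two regularity classes are
\begin{align*}
\X_1&:=H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\\
\X_2&:=W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W).
\end{align*}

\begin{thm}\label{thm:strong}
Let $d\in\{2,3\}$ and $\ph_0\in V$, and assume {\rm(A1)--(A5)}, {\rm(C1)--(C3)} and {\rm(E)}. Then \eqref{P} has a weak solution, and every weak solution has the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\ph\in\X_1$.
\item If $\s_0\in V$, and if $d=2$ or $n=1$, then $\s\in\X_1$.
\item If $n=1$, {\rm(C4)} holds, and $\s_0\in W$ with $\dn\s_0=0$ on $\Gamma$, then $\s\in\X_2$.
\end{enumerate}
In each case the corresponding norm is bounded by a constant $C$.
\end{thm}

\begin{thm}\label{thm:super}
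Assume {\rm(A1)--(A5)}, {\rm(C1)--(C4)} and {\rm(E)}. If $d=3$, assume also that $\lam$ is constant and $n=1$. Let $\ph_0,\s_0\in W$ satisfy
\begin{align}\label{compat}
\big[\nabla\Lam(\ph_0)-G(\ph_0)\big]\cdot\nu=0,\qquad \dn\s_0=0\qquad\text{on }\Gamma.
\end{align}
Then every weak solution satisfies
\[
\|\ph\|_{\X_2}+\|\s\|_{\X_2}+\|\Lam(\ph)\|_{L^\infty(0,T;W)}\le C.
\]
\end{thm}

\begin{rem}
In \cite{FLS} the boundary is only said to be Lipschitz, but the proofs invoke the elliptic estimate (E). Without some such assumption the statement is false. Take the planar sector $\{0<r<1,\ 0<\theta<3\pi/2\}$, the functions \eqref{example}, and $J=0$, $P=0$, $n=1$, $\ph_0=0$. Let $\s_0=\mathcal J_{2/3}(\kappa r)\cos(2\theta/3)$, where $\mathcal J_{2/3}$ is the Bessel function and $\kappa>0$ is a zero of its derivative. This Neumann eigenfunction behaves like $r^{2/3}\cos(2\theta/3)$ at the corner, so it lies in $V\setminus W$. The nutrient is necessarily $\s=e^{-\kappa^2t}\s_0$, which is not in $\X_1$. On the other hand, Step 1 below gives $\ph\in H^1(0,T;H)\cap L^\infty(0,T;V)$ on every bounded Lipschitz domain.
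\end{rem}

\subsection{Regularity of weak solutions}

We first record what is needed about the non-local term.

\begin{lem}\label{lem:G}
Let $w,w_1,w_2\in H$ take values in $[-1,1]$. Under {\rm(A3)} and {\rm(C1)},
\begin{align}\label{GLip}
\|G(w_1)-G(w_2)\|\le C\|w_1-w_2\|.
\end{align}
If also {\rm(C3)} holds and $w\in V$, then $G(w)\in V$ and
\begin{align}\label{GV}
\|G(w)\|_V\le C(1+\|\nabla w\|).
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{GLip} holds because $m$ is Lipschitz and $w\mapsto\nabla J\star w$ is bounded on $H$ and on $L^\infty(\Omega)$. By the product rule, \eqref{GV} follows once we know that $\|\nabla J\star w\|_V\le C\|w\|$. For $J\in W^{2,1}_{\rm loc}(\R^d)$ this is Young's inequality.

In the other case of (C3), let $K:=\chi\,\partial_iJ$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ on $\Omega-\Omega$. Then $\partial_iJ\star w$ is the restriction to $\Omega$ of the convolution of $K$ with the zero extension of $w$. By Plancherel's theorem it suffices to show that $|\widehat K(\xi)|\le C/|\xi|$. Integrating the bound on $\nabla^3J$ along rays gives
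\[
|\nabla^jK(x)|\le C|x|^{1-d-j},\qquad j=0,1,2.
\]
Fix $\xi\ne0$ and a smooth function $\eta$ with $\eta=1$ for $|x|\le1$ and $\eta=0$ for $|x|\ge2$. Put $K_1(x):=\eta(|\xi|x)K(x)$ and $K_2:=K-K_1\in C^2_c(\R^d)$. Then $\|K_1\|_{L^1}\le C/|\xi|$. Also, $K_2$ vanishes for $|x|\le1/|\xi|$ and $|\Delta K_2|\le C|x|^{-d-1}$, so that $\|\Delta K_2\|_{L^1}\le C|\xi|$. Hence
\[
|\widehat K(\xi)|\le\|K_1\|_{L^1}+|\xi|^{-2}\|\Delta K_2\|_{L^1}\le C/|\xi|.\qedhere
\]
\end{proof}

From now on $[\ph,\s]$ is an arbitrary weak solution, $u:=\Lam(\ph)$ and $G:=G(\ph)$. We set $[\ph(t),\s(t)]:=[\ph_0,\s_0]$ for $t\le0$. This also defines $u$, $G$, $q$ and $S$ for $t\le0$, and a subscript $0$ denotes their values there. For $0<h<T$ and $t\in[0,T]$ we write
\[
D_hw(t):=\frac{w(t)-w(t-h)}{h},\qquad \delta_h:=\frac1h\mathbf 1_{(0,h)},\qquad\text{so that }\int_0^T\delta_h=1 .
\]
Constants will not depend on $h$. We use two standard facts about functions $w$ extended in this way. If $w\in H^1(0,T;H)$, then $\|D_hw\|_{L^2(0,T;H)}\le\|\dt w\|_{L^2(0,T;H)}$. Conversely, a bound on $D_hw$ in $L^2(0,T;H)$, $L^\infty(0,T;H)$ or $L^2(0,T;V)$ that is uniform in $h$ gives the same bound on $\dt w$.

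\subsubsection{Proof of Theorem \ref{thm:strong}}

Existence is Theorem \ref{thm:weak}.

\medskip
\noindent\textbf{Step 1: the averaged flux.}
For $t\in[0,T]$ define
\[
\bar q(t):=\frac1h\int_{(t-h)^+}^tq\,ds,\qquad \bar S(t):=\frac1h\int_{(t-h)^+}^tS\,ds .
\]
Integrating \eqref{w1} over $((t-h)^+,t)$ gives
\begin{align}\label{avg}
(D_h\ph,z)+(\bar q,\nabla z)=(\bar S,z)\qquad\forall z\in V,\ \forall t\in[0,T].
\end{align}
We have $\bar q\in H^1(0,T;H)$, $\bar q(0)=0$ and $\dt\bar q=D_hq+\delta_hq_0$, where $q_0\in H$ because $\ph_0\in V$. Since $\nabla u=q+G$, it follows that
\[
\nabla D_hu=\dt\bar q-\delta_hq_0+D_hG .
\]
For a.e.~$t$ we may take $z=D_hu(t)\in V$ in \eqref{avg}. This gives the rigorous form of \eqref{formal}:
\begin{align}\label{key}
(D_h\ph,D_hu)+\frac12\frac{d}{dt}\|\bar q\|^2=(\bar S,D_hu)-(\bar q,D_hG)+\delta_h(\bar q,q_0).
\end{align}
From $A\alpha_0\le\Lam'\le C$, \eqref{GLip} and \eqref{Sbound} we get
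\[
(D_h\ph,D_hu)\ge A\alpha_0\|D_h\ph\|^2,\qquad \|D_hu\|+\|D_hG\|\le C\|D_h\ph\|,\qquad \|\bar S\|\le C.
\]
Young's inequality therefore turns \eqref{key} into
\[
\frac{d}{dt}\|\bar q\|^2+A\alpha_0\|D_h\ph\|^2\le(C+\delta_h)\|\bar q\|^2+C+\delta_h\|q_0\|^2 .
\]
As $\delta_h$ has integral one, Gronwall's lemma bounds $\bar q$ in $L^\infty(0,T;H)$ and $D_h\ph$ in $L^2(0,T;H)$, uniformly in $h$. Now $\bar q\to q$ in $L^2(0,T;H)$ as $h\to0$, and $A\lam(\ph)\nabla\ph=q+G$. Hence
\begin{align}\label{step1}
\|\ph\|_{H^1(0,T;H)}+\|\ph\|_{L^\infty(0,T;V)}\le C.
\end{align}

\medskip
\noindent\textbf{Step 2: proof of (i).}
For a.e.~$t$, equation \eqref{w1} now reads $(\nabla u-G,\nabla z)=(S-\dt\ph,z)$, and $\|G\|_V\le C$ by \eqref{GV} and \eqref{step1}. So (E) gives $\|u\|_W\le C(1+\|\dt\ph\|)$. Since $u$ is bounded, \eqref{GN} gives $\|\nabla u\|_4^2\le C\|u\|_W$. Finally, $\ph=\Lam^{-1}(u)$ with $\Lam^{-1}$ of class $C^2$, so that $|\nabla\ph|\le C|\nabla u|$ and $|\nabla^2\ph|\le C(|\nabla^2u|+|\nabla u|^2)$. Altogether,
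\begin{align}\label{phW}
\|\Lam(\ph)\|_W+\|\ph\|_W+\|\nabla\ph\|_4^2\le C(1+\|\dt\ph\|)\qquad\text{for a.e. }t.
\end{align}
With \eqref{step1}, this proves (i) and bounds $\nabla\ph$ in $L^4(Q)$.

\medskip
\noindent\textbf{Step 3: proof of (ii).}
Put $a:=n(\ph)$. Then $\nabla a$ is bounded in $L^4(Q)$, and $\nabla a=0$ if $n=1$. We regard \eqref{w2} as a linear equation with given $a$ and $S$. It has at most one weak solution with initial value $\s_0$, as one sees by testing the equation for a difference with that difference. So it suffices to bound its Galerkin approximations $s_N(t)\in V_N$, with $s_N(0)=\Pi_N\s_0$, in $\X_1$.

Let $L:=I-\Delta$. By (E), $V_N\subset W$ and $\|s_N\|_W\le C\|Ls_N\|$. After an integration by parts, the Galerkin equation reads
\begin{align}\label{Gal}
\dt s_N=\Pi_N(f_N-aLs_N),\qquad f_N:=as_N+\nabla a\cdot\nabla s_N-S .
\end{align}
Either $\nabla a=0$, or $d=2$ and \eqref{Lad} applies. In both cases $\|\nabla a\cdot\nabla s_N\|^2\le C\|\nabla a\|_4^2\|s_N\|_V\|Ls_N\|$, and so
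\begin{align}\label{fN}
\|f_N\|^2\le\tfrac12n_*^2\|Ls_N\|^2+C(1+\|\nabla a\|_4^4)\|s_N\|_V^2+C .
\end{align}
Testing \eqref{Gal} with $Ls_N\in V_N$ gives
\[
\frac{d}{dt}\|s_N\|_V^2+n_*\|Ls_N\|^2\le n_*^{-1}\|f_N\|^2 .
\]
By \eqref{fN} and Gronwall's lemma, $s_N$ is bounded in $L^\infty(0,T;V)\cap L^2(0,T;W)$. Then \eqref{Gal} and \eqref{fN} bound $\dt s_N$ in $L^2(0,T;H)$. This proves (ii).

We also need an analogue of \eqref{phW} for $\s$. Replacing $z$ by $z/a$ in \eqref{w2} gives
\[
(\nabla\s,\nabla z)=\big(a^{-1}(\nabla a\cdot\nabla\s-\dt\s-S),z\big)\qquad\forall z\in V.
\]
As above, $\|\nabla a\cdot\nabla\s\|\le C\|\nabla a\|_4\|\s\|_W^{1/2}$, because $\s$ is bounded in $L^\infty(0,T;V)$. So (E) and Young's inequality give
\begin{align}\label{sW}
\|\s\|_W\le C\big(1+\|\dt\s\|+\|\nabla n(\ph)\|_4^2\big)\qquad\text{for a.e. }t.
\end{align}

\medskip
\noindent\textbf{Step 4: difference quotients and proof of (iii).}
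We derive one inequality that serves for both unknowns. Assume (C4) and the hypotheses of (ii), so that $\ph$ and $\s$ are bounded in $\X_1$. Both \eqref{w1} and \eqref{w2} have the form
\begin{align}\label{common}
(\dt v,z)+(r,\nabla z)=(f,z),\qquad r=a\nabla v-g,
\end{align}
where $(v,a,g,f)$ is either $(\ph,A\lam(\ph),G,S)$ or $(\s,n(\ph),0,-S)$. In both cases $a\ge a_*:=\min\{A\alpha_0,n_*\}$ and $|D_ha|\le C|D_h\ph|$. Moreover,
\[
D_hS=(\s+BJ\star\ph)\,D_hP(\ph)+P(\ph(t-h))\,(D_h\s+BJ\star D_h\ph)-A\,D_h(PF')(\ph).
\]
Since $\|\s z\|\le\|\s\|_4\|z\|_4\le C\|z\|_V$, we obtain from (C4) and \eqref{GLip} that
\begin{align}\label{Df}
\|D_hf\|_{V^*}+\|D_hg\|\le C(\|D_h\ph\|+\|D_h\s\|).
\end{align}

Suppose that the initial flux of the equation under consideration satisfies
\begin{align}\label{r0}
r_0\in V,\qquad r_0\cdot\nu=0\ \text{ on }\Gamma,
\end{align}
and put $v_1:=f_0+\dv r_0\in H$. By Green's formula, \eqref{common} holds for $t<0$ with $f$ replaced by $f_0-v_1$. Subtracting the equations at times $t$ and $t-h$ therefore gives
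\[
(\dt D_hv,z)+(D_hr,\nabla z)=(D_hf,z)+\delta_h(v_1,z),\qquad D_hv(0)=0,
\]
where
\[
D_hr=a\nabla D_hv+Z_h-D_hg,\qquad Z_h(t):=D_ha(t)\,\nabla v(t-h).
\]
We take $z=D_hv$ and use \eqref{Df} and Young's inequality to find
\begin{align}\label{second}
\frac{d}{dt}\|D_hv\|^2+a_*\|D_hv\|_V^2\le(C+\delta_h)\|D_hv\|^2+\rho_h+C\|Z_h\|^2 .
\end{align}
Here $\rho_h:=\delta_h\|v_1\|^2+C(\|D_h\ph\|^2+\|D_h\s\|^2)$ is bounded in $L^1(0,T)$. By Gronwall's lemma we conclude:
\begin{equation}\label{crit}
\begin{gathered}
\text{if \eqref{r0} holds and $Z_h$ is bounded in $L^2(0,T;H)$,}\\
\text{then }\ \|\dt v\|_{L^\infty(0,T;H)}+\|\dt v\|_{L^2(0,T;V)}\le C.
\end{gathered}
\end{equation}

Under the hypotheses of (iii), take $v=\s$. Then $r_0=\nabla\s_0$ satisfies \eqref{r0}, and $Z_h=0$ because $a=1$. So \eqref{crit} and \eqref{sW} bound $\s$ in $\X_2$. \qed

\subsubsection{Proof of Theorem \ref{thm:super}}

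By Theorem \ref{thm:strong}, $\ph$ and $\s$ are bounded in $\X_1$, so Step 4 applies. Both initial fluxes satisfy \eqref{r0}: they lie in $V$ by \eqref{GV} and the embedding $W\subset W^{1,4}(\Omega)$, and their normal traces vanish by \eqref{compat}.

If $d=3$, then $a$ is constant and $Z_h=0$ in both equations. So \eqref{crit} applies to $v=\ph$ and to $v=\s$.

If $d=2$, then \eqref{Lad} gives, for any $\eps>0$,
\begin{align}\label{Z}
\|Z_h\|^2\le C\|D_h\ph\|_4^2\|\nabla v(t-h)\|_4^2\le\eps\|D_h\ph\|_V^2+\frac{C}{\eps}\|\nabla v(t-h)\|_4^4\|D_h\ph\|^2 .
\end{align}
The function $t\mapsto\|\nabla v(t-h)\|_4^4$ is bounded in $L^1(0,T)$, by \eqref{Lad}, the bound on $v$ in $\X_1$, and $v_0\in W$. First take $v=\ph$. For small $\eps$, the first term on the right of \eqref{Z} is absorbed by the left-hand side of \eqref{second}. Gronwall's lemma then bounds $D_h\ph$, and hence $\dt\ph$, in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Next take $v=\s$. By the bound on $D_h\ph$ just obtained, the right-hand side of \eqref{Z} with $\eps=1$ is bounded in $L^1(0,T)$. So \eqref{crit} applies to $\s$.

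In both dimensions, $\dt\ph$ and $\dt\s$ are thus bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Now \eqref{phW} bounds $\ph$ and $\Lam(\ph)$ in $L^\infty(0,T;W)$ and $\nabla\ph$ in $L^\infty(0,T;L^4(\Omega))$. Finally, \eqref{sW} bounds $\s$ in $L^\infty(0,T;W)$. \qed

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983), 311--341.

\bibitem{BRB} J. Bedrossian, N. Rodr\'iguez and A.~L. Bertozzi, Local and global well-posedness for aggregation equations and Patlak--Keller--Segel models with degenerate diffusion, \emph{Nonlinearity} 24 (2011), 1683--1714.

\bibitem{Fo} M. Fornoni, Maximal regularity and optimal control for a non-local Cahn--Hilliard tumour growth model, arXiv:2402.04204 (2024).

\bibitem{FGG} S. Frigeri, C.~G. Gal and M. Grasselli, Regularity results for the nonlocal Cahn--Hilliard equation with singular potential and degenerate mobility, \emph{J. Differential Equations} 287 (2021), 295--328.

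\bibitem{FGGS} S. Frigeri, C.~G. Gal, M. Grasselli and J. Sprekels, Two-dimensional nonlocal Cahn--Hilliard--Navier--Stokes systems with variable viscosity, degenerate mobility and singular potential, \emph{Nonlinearity} 32 (2019), 678--727.

\bibitem{FLR} S. Frigeri, K.~F. Lam and E. Rocca, On a diffuse interface model for tumour growth with non-local interactions and degenerate mobilities, in: \emph{Solvability, Regularity, and Optimal Control of Boundary Value Problems for PDEs}, Springer INdAM Ser. 22, Springer, 2017, 217--254; arXiv:1703.03553.

\bibitem{FLS} S. Frigeri, K.~F. Lam and A. Signori, Strong well-posedness and inverse identification problem of a non-local phase field tumor model with degenerate mobilities, arXiv:2004.04537 (2020).

\bibitem{GL} G. Giacomin and J.~L. Lebowitz, Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits, \emph{J. Stat. Phys.} 87 (1997), 37--61.

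\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{HZO} A. Hawkins-Daarud, K.~G. van der Zee and J.~T. Oden, Numerical simulation of a thermodynamically consistent four-species tumor growth model, \emph{Int. J. Numer. Methods Biomed. Eng.} 28 (2012), 3--24.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, Providence, 1968.

\bibitem{Ni} L. Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 13 (1959), 115--162.

\end{thebibliography}

\end{document}
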